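# Removing thermal broadening from an optical collider by sweeping the Feshbach resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optical colliders probe Feshbach resonances above threshold, but thermal motion spreads the collision energy by $\delta E=\sqrt{2E_{\rm nom}k_BT}$. The zero crossing of the clouds' centre-of-mass shift locates a narrow resonance, yet it is as broad as the loss feature. Here we show theoretically that a magnetic field swept during the collision removes this broadening. If the clouds first expand by a factor $M$, the pairs that meet at any instant share nearly one energy, and the resonance can be made to follow it. The axial thermal width falls to $\delta E/M$ with no loss of line area. The transverse width can be removed exactly, so that long flights return the natural line shape at any temperature. For a narrow line, a slightly slower sweep steepens the zero crossing by at least $0.38M^2$, and the optimum over all field programmes is asymptotically $0.48M^2$. We also prove a lower bound on the product of energy spread and collision duration, valid for any axial atom optics, which the sweep attains.

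---

Magnetic Feshbach resonances are the standard means of controlling interactions in ultracold gases [1]. Most are characterised in trapped samples, close to zero collision energy. Colliding two separately prepared clouds makes the energy an independent variable, as shown with an atomic fountain [2] and with steerable optical tweezers [3–6].

The price is resolution. At nominal energy $E_{\rm nom}$ and temperature $T$, the collision energy has an rms spread $\delta E=\sqrt{2E_{\rm nom}k_BT}$. Horvath *et al.* [3] met this problem at the 9.04 G resonance of $^{87}$Rb. They found that resonant loss displaces the outgoing clouds, and they located the resonance from the field at which the displacement changes sign. Later collider experiments studied a broad resonance [4], or widened an ultranarrow one by tuning it through a shape resonance [5,6]. Each of these holds the field constant while the clouds collide.

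Correlations in phase space have been used to improve resolution elsewhere. Merged molecular beams exploit the correlation between position and velocity that develops in flight [7], and particle physicists have proposed correlating energy with position [8]. Delta-kick collimation removes the correlation with a lens [9]. In free-electron lasers, a tapered undulator keeps an energy-chirped beam on resonance [10].

Here we carry the last idea over to atomic collisions, where the resonance itself can be moved in time. We derive the loss and the centre-of-mass shift for an arbitrary field programme $B(t)$, with the experiment of ref. [3] as the constant-field case. We then find the programmes that give the narrowest line and the steepest zero crossing. The work is analytical, and no experiment or simulation is reported.

## Results

**System under study.** We consider projectile and target clouds of $N_p$ and $N_t$ atoms of mass $m$, at temperatures $T_p$ and $T_t$. They share a harmonic guide of radial frequency $\omega_\perp$ and are held in tweezers of equal axial frequency $\omega$. At $t=0$ the tweezers are switched off, with the projectile a distance $L$ from the target and approaching at speed $U$. The clouds are imaged at time $\tau>t_0=L/U$. We define

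$$\mu=\frac m2,\qquad E_{\rm nom}=\frac{\mu U^2}{2},\qquad \theta=k_BT=\frac{k_B(T_p+T_t)}{2},\qquad c=\sqrt{\frac\theta\mu},\qquad s=\frac c\omega .$$

The axial separation and relative velocity of a pair are

$$z=-L+\xi+ut,\qquad u=U+\eta,$$

where $\xi$ and $\eta$ are independent centred Gaussians of widths $s$ and $c$. In this notation $\delta E=\mu Uc$. The transverse relative energy $E_\perp$ is exponentially distributed with mean $\theta$. The probability density of zero transverse separation is $n_\perp=\mu\omega_\perp^2/(2\pi\theta)$.

A homogeneous field places the resonance at $E_{\rm res}=\delta\mu\,(B-B_0)$, where $\delta\mu$ is the differential magnetic moment. Pairs of energy $E$ are lost with rate coefficient $K(E-E_{\rm res})$. The inelastic cross section of ref. [3] gives

$$K(E-E_{\rm res})=\frac{2\pi\hbar}{\mu}\,\frac{a_{\rm bg}\gamma\,\Gamma^{\rm inel}}{(E-E_{\rm res})^2+\Gamma^2/4}. \tag{1}$$

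Here $a_{\rm bg}$ is the background scattering length, and $\gamma$, $\Gamma^{\rm inel}$ and $\Gamma$ are the reduced, inelastic and total widths. We neglect the slow variation of $\Gamma$ across the beam. Except where we assume a narrow line, $K$ may be any bounded continuous profile.

We work to first order in the optical depth of the clouds, and "exact" below means exact at this order. Non-resonant scattering then adds only a field-independent term, which we omit.

**Collision energy as a function of time.** A pair that meets at time $t$ has $u=(L-\xi)/t$, so its axial energy is

$$\frac{\mu u^2}{2}=\frac{\mu L^2}{2t^2}\left(1-\frac\xi L\right)^2. \tag{2}$$

This time-of-flight relation holds for any velocity distribution. The thermal velocity decides when a pair meets, but the energy at a given instant is uncertain only through the initial cloud size.

For thermal clouds we define

$$M(t)=\sqrt{1+\omega^2t^2},\qquad u_*(t)=\frac{U+\omega^2Lt}{M^2},\qquad E_*(t)=\frac{\mu u_*^2}{2}. \tag{3}$$

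The relative velocity of pairs in contact at time $t$ is Gaussian, with mean $u_*$ and width $c/M$. It is convenient to measure time and velocity by

$$x=\frac{Ut-L}{sM},\qquad y=\frac{M(u-u_*)}{c}.$$

For any programme $B(t)$, the number of lost pairs is exactly (see Methods)

$$\Lambda=N_pN_tn_\perp\int\frac{\varphi(x)\,dx}{u_*}\left\langle K\!\left(wy+\frac{\theta y^2}{2M^2}+E_\perp-d\right)\right\rangle , \tag{4}$$

where

$$w=\frac{\mu u_*c}{M},\qquad d=E_{\rm res}(t)-E_*(t).$$

Here $\varphi$ is the standard normal density. The average is over a standard normal $y$ and over $E_\perp$, and the integral covers $0<t<\tau$.

**Loss spectroscopy in a locked field.** At constant field, $d$ changes during the collision, and for large $M$ this change accounts for most of the thermal width. We remove it by locking the resonance to the collision energy:

$$B(t)=B_0+\frac{E_*(t)+\Delta}{\delta\mu}. \tag{5}$$

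The offset $\Delta$ is scanned from shot to shot, so $B_0$ need not be known beforehand. Now $d=\Delta$ at all times. By equation (4), the area $\int\Lambda\,d\Delta$ is the same for every programme, so the line gains in height what it loses in width.

The transverse energy gives the line an exponential tail on one side, as is familiar from recombination spectra in electron coolers [11]. The operator $1+\theta\,\partial_\Delta$ removes this tail exactly. The remaining broadening vanishes for long flights:

$$\lim_{L\to\infty}\,(1+\theta\,\partial_\Delta)\,\Lambda(\Delta)=C\,K(-\Delta). \tag{6}$$

The limit is taken at fixed $T$, $U$ and $\tau/t_0$, and $C>0$ is independent of $\Delta$. Equation (6) holds for any ratio $E_{\rm nom}/k_BT$. The locked collider therefore returns the natural width and shape of the resonance as well as its position.

Closed forms follow when the clouds at collision are small compared with their launch distance,

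$$\epsilon=sM/L\ll1 .$$

We call this the short-collision limit. From here on, $M$ and $w$ denote their values at $t_0$, and relative corrections are of order $\epsilon$. The axial broadening becomes Gaussian, with rms width

$$w=\frac{\delta E}{M}\simeq 2E_{\rm nom}\frac sL\qquad(M\gg1\text{ in the last form}). \tag{7}$$

The fractional resolution is thus set by the ratio of source size to flight distance.

**Centre-of-mass shifts in a swept field.** Loss displaces the two clouds at the imaging time by

$$\delta z_p=-\frac{T_p}{T_p+T_t}\frac{\Pi}{N_p},\qquad \delta z_t=\frac{T_t}{T_p+T_t}\frac{\Pi}{N_t},\qquad \Pi=\int(\xi+\eta\tau)\,d\Lambda . \tag{8}$$

These shifts are in antiphase, and their common zero is independent of the atom numbers, in agreement with ref. [3].

Consider the programmes $d=\Delta+bx$. The lock is $b=0$, and $b>0$ gives a slower sweep. Define angles by $\tan\psi=\omega t_0$ and $\tan\psi_\tau=\omega\tau$, and let $\beta=\psi_\tau-\psi$ and $M_\tau=M(\tau)$. In the short-collision limit, $\Lambda(\Delta)$ is the natural line convolved with the transverse exponential and with a Gaussian of variance

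$$\sigma^2=w^2+b^2 .$$

The shift is proportional to the derivative of this line:

$$\Pi=-sM_\tau\,(b\cos\beta+w\sin\beta)\,\frac{d\Lambda}{d\Delta}. \tag{9}$$

A constant field corresponds to $b=\delta E\sin\psi$. Then $\sigma=\delta E$ and $\Pi=-c\tau\,\delta E\,d\Lambda/d\Delta$. This explains why the data of ref. [3] are fitted well by the derivative of a line profile. It also shows that the constant-field signal has the full thermal width, however long the clouds expand. For a narrow line its zero lies at $E_{\rm res}=E_{\rm nom}+k_BT$, a constant offset that does not affect the inferred $\delta\mu$ (see Methods).

We define the gain $G$ as the slope of the zero crossing divided by the constant-field slope, for the same clouds and imaging time. At first order the noise in the cloud positions is independent of the programme, so $G$ is also the gain in statistical precision.

Suppose first that the line is narrow, with $\Gamma,\theta\ll w$. The choice $b=w/\sqrt2$ gives, for every imaging time,

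$$G=\frac{2M^2}{3\sqrt3}\,\frac{\cos\beta+\sqrt2\sin\beta}{\sin\psi_\tau}\;\ge\;\frac{2}{3\sqrt3}\,M^2\approx0.385\,M^2 . \tag{10}$$

One factor of $M$ comes from the narrower line and the other from its greater height. The optimum over all field programmes is

$$G_{\max}=\sqrt{\frac{2}{\pi e}}\;M^2\,[1+O(1/M)]\approx0.484\,M^2 . \tag{11}$$

It is reached by $d=\Delta+w\,\mathrm{sgn}\,x$, which switches from one flank of the line to the other halfway through the collision. The smooth sweep achieves 80% of this optimum.

For longer flights $w$ falls below $\theta$, and the transverse tail matters. Provided $w<\sqrt{2/\pi}\,\theta$, we may choose $b$ so that $\sigma=\sqrt{2/\pi}\,\theta$. For $\Gamma\ll\sigma$ the zero crossing then lies at $\Delta=2\theta/\pi$, and

$$G\ge 2e^{-1/\pi}\,\frac{b\sin\psi}{\sigma}\,\frac{E_{\rm nom}}{k_BT}\;\longrightarrow\;1.45\,\frac{E_{\rm nom}}{k_BT}\qquad(M\to\infty). \tag{12}$$

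The advantage of sweeping therefore grows with collision energy.

**Limit to the resolution.** Lenses or adiabatic expansion might seem to offer a still narrower line. Allow any conservative forces, harmonic or not, to act on the axial motion of each cloud separately. Assume that they end before the collision and that every pair then crosses once. Allow also any field programme. Let $\sigma_t$ be the rms spread of the crossing times and $\sigma_\chi$ that of the axial detuning $\chi=\mu u^2/2-E_{\rm res}(t)$. Then

$$\sigma_\chi\,\sigma_t\ge\frac{k_BT}{\omega}. \tag{13}$$

In the short-collision limit, ballistic clouds have $\sigma_t=sM/U$. A constant field gives $\sigma_\chi=\delta E$ and exceeds the bound by the factor $M$. The lock gives $\sigma_\chi=\delta E/M$ and attains it. For a given collision duration, no such preparation produces a smaller axial energy spread than the sweep.

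**Application to the 9.04 G resonance.** We take $E_{\rm nom}/k_B=12\ \mu$K, $T=0.75\ \mu$K and $\delta\mu=1.998\,\mu_B$ from ref. [3]. Its resonance parameters, with $a_{\rm bg}\approx100$ Bohr radii, give $\Gamma/\delta\mu\approx2.9$ mG. For illustration we assume $\omega=2\pi\times150$ Hz and $L=1$ mm. Then $t_0=14.8$ ms, $M=13.9$ and $\epsilon=0.18$. The leading-order predictions are as follows.

| | Constant field | Locked field |
|---|---|---|
| Axial thermal width (rms) | 31.6 mG | 2.3 mG |
| Transverse tail $\theta/\delta\mu$ (removable) | 5.6 mG | 5.6 mG |
| Sweep rate at $t_0$ | 0 | −12 mG/ms |

The axial broadening drops from eleven natural widths to less than one. For a much narrower resonance under the same conditions, equation (12) gives $G\gtrsim20$. The finite width of the 9.04 G line would lower that figure.

## Discussion

We have shown that the width $\sqrt{2E_{\rm nom}k_BT}$ is a consequence of holding the field constant. The zero-crossing method of ref. [3] finds the centre of a thermally broadened feature. The sweep narrows the feature itself and steepens the same observable.

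An ideal delta-kick lens [9] followed by a constant field would also attain equation (13). The sweep does so without applying a force, so there are no lens aberrations. It requires $\delta\mu$ to about one part in $M$, since an error in $\delta\mu$ acts as a small value of $b$. Field noise, and field variation across the clouds, must stay below $w/\delta\mu$.

The main restriction is that the clouds be thin. In a guide, collisions within a cloud mix transverse and axial motion and weaken the correlation in equation (2). For $\omega_\perp=\omega$ and $10^5$ atoms, our example has at most about 0.15 such collisions per atom (see Methods). For the $9\times10^5$ atoms of ref. [3] this estimate exceeds one, so fewer atoms or a weaker guide would be needed. Spin-polarised fermions largely avoid the problem.

Two further effects can move the zero crossing. Resonant elastic scattering adds a Fano asymmetry to $K$, which equation (9) covers but the closed-form gains do not. Depletion adds an offset at higher order in the optical depth. For a symmetric line, this offset can be cancelled by comparing sweeps with opposite $b$ (see Methods).

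The scheme should be most useful for resonances that are narrow, or that overlap, on the scale of $\delta E$. Equation (6) makes their widths accessible as functions of collision energy.

## Methods

**Distribution of colliding pairs.** At time $t$, the variables $z$ and $u$ are jointly Gaussian. Their means are $Ut-L$ and $U$, their variances are $s^2M^2$ and $c^2$, and their covariance is $c^2t$. Conditioning on $z=0$ gives the mean and variance

$$U+\frac{c^2t(L-Ut)}{s^2M^2}=u_*,\qquad c^2-\frac{c^4t^2}{s^2M^2}=\frac{c^2}{M^2}.$$

The joint density at contact is therefore $F(0,u,t)=\varphi(x)\varphi(y)/(sc)$. The first-order loss is

$$\Lambda=N_pN_tn_\perp\int_0^\tau\! dt\int\! du\;F(0,u,t)\,\Big\langle K\big(\tfrac12\mu u^2+E_\perp-E_{\rm res}(t)\big)\Big\rangle .$$

Differentiation gives $dx/dt=u_*/(sM)>0$, so $dt\,du=sc\,dx\,dy/u_*$. Inserting $\mu u^2/2=E_*+wy+\theta y^2/(2M^2)$ yields equation (4).

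With $\tan\psi=\omega t$, we also have $u_*=U-cx\sin\psi$. Solving $z=0$ for $\xi$ gives

$$\xi=-s\,(x\cos\psi+y\sin\psi),\qquad \eta=c\,(-x\sin\psi+y\cos\psi). \tag{14}$$

**Recovery of the natural line.** Let $h(\Delta)$ be equation (4) with $d=\Delta$ and $E_\perp=0$. Then

$$\Lambda(\Delta)=\frac1\theta\int_{-\infty}^{\Delta}h(\Delta')\,e^{-(\Delta-\Delta')/\theta}\,d\Delta',$$

and differentiation gives $(1+\theta\,\partial_\Delta)\Lambda=h$.

For $|x|\le n<L/s$, we have $Ut=L+xsM\ge L-ns(1+\omega t)$. Hence $t\ge(L-ns)/(U+nc)$. Using $M\ge\omega t$ and $u_*\le U+nc$, we obtain

$$w\le\frac{\mu s\,(U+nc)^2}{L-ns},\qquad \frac{\theta}{M^2}\le\frac{\mu s^2(U+nc)^2}{(L-ns)^2}.$$

Both vanish as $L\to\infty$ at fixed $x$.

The velocity $u_*$ is a weighted mean of $U$ and $L/t$, so $1/u_*\le\tau/(Ut_0)$. Since $K$ is bounded and continuous, dominated convergence proves equation (6), with

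$$C=N_pN_tn_\perp\int_{-\infty}^{(U/c)(1-t_0/\tau)}\frac{\varphi(x)\,dx}{U-cx}.$$

**Centre-of-mass shifts.** The loss rate depends only on relative coordinates. Given these, Gaussian regression shows that a projectile atom would on average have been displaced from its cloud centre by $(\xi+\eta\tau)T_p/(T_p+T_t)$ at time $\tau$. For its partner the displacement is $-(\xi+\eta\tau)T_t/(T_p+T_t)$. Removing these atoms gives equation (8). By equation (14),

$$\xi+\eta\tau=sM_\tau\,(-x\cos\beta+y\sin\beta).$$

At fixed $x$, we have $t/t_0=1+O(\epsilon)$ and $c/U=\epsilon\sin\psi$. At leading order we may therefore evaluate $M$, $\psi$, $w$ and the prefactor $1/u_*$ at $t_0$, and drop the $y^2$ term. The detuning $d(x)$ is kept in full.

Let $\Lambda_0=N_pN_tn_\perp/U$ and $Q(d)=\langle K(wy+E_\perp-d)\rangle$. Integration by parts in $y$ gives $\langle yK\rangle=-wQ'$. Thus

$$\Lambda=\Lambda_0\!\int\!\varphi(x)\,Q(d)\,dx,\qquad \Pi=-sM_\tau\Lambda_0\!\int\!\varphi(x)\,\big[x\cos\beta\;Q(d)+w\sin\beta\;Q'(d)\big]dx. \tag{15}$$

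For $d=\Delta+bx$, integration by parts in $x$ yields equation (9).

At leading order $E_*=E_{\rm nom}-x\,\delta E\sin\psi$, so a constant field has $b=\delta E\sin\psi$. Since $w=\delta E\cos\psi$, the factor $b\cos\beta+w\sin\beta$ then equals $\delta E\sin\psi_\tau$.

To find the constant-field zero beyond leading order, we return to the variables $\xi$ and $u$. Apart from exponentially rare exceptions, every pair crosses once whatever its $\xi$, so $\Pi=\tau\int(u-U)\,d\Lambda$. For a narrow line, the lost pairs have weight

$$u^{-1}e^{-(u-U)^2/2c^2}\,e^{-(E_{\rm res}-\mu u^2/2)/\theta}\;\propto\; u^{-1}e^{uU/c^2},\qquad u<u_r=\sqrt{2E_{\rm res}/\mu}.$$

Their mean velocity is $u_r-c^2/U+O(c^4/U^3)$. Setting this equal to $U$ gives $E_{\rm res}=E_{\rm nom}+\theta+O(\theta^2/E_{\rm nom})$.

**Slope of the zero crossing.** Let $A=\int K\,dE$. For $\Gamma,\theta\ll w$ we have $Q(d)=A\varphi(d/w)/w$, and equation (9) gives the slope

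$$S=sM_\tau\Lambda_0A\,\varphi(0)\,\frac{b\cos\beta+w\sin\beta}{\sigma^3}.$$

At constant field this becomes $S_0=sM_\tau\Lambda_0A\,\varphi(0)\sin\psi_\tau/\delta E^2$. Setting $b=w/\sqrt2$ and dividing by $S_0$ gives equation (10). The inequality there uses $\cos\beta+\sqrt2\sin\beta\ge1$ for $0\le\beta\le\pi/2$.

For an arbitrary programme $d=\Delta+d_0(x)$, we differentiate equation (15) with respect to $\Delta$ and use

$$|Q'|\le\frac{A\varphi(1)}{w^2},\qquad |Q''|\le\frac{A\varphi(0)}{w^3},\qquad \int|x|\,\varphi\,dx=\sqrt{\frac2\pi}.$$

This gives

$$G\le\frac{M^2}{\sin\psi_\tau}\left[\sqrt{\frac2{\pi e}}\cos\beta+\sin\beta\right].$$

For $d_0=w\,\mathrm{sgn}\,x$, symmetry gives $\Pi(0)=0$. Also $Q'(\pm w)=\mp A\varphi(1)/w^2$ and $Q''(\pm w)=0$, so the first term of the bound is attained. Since $\sin\beta\le\cos\psi=1/M$, and since $\cos\beta$ and $\sin\psi_\tau$ both lie between $\sin\psi$ and 1, equation (11) follows.

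For equation (12) we retain the transverse tail and let $\Gamma\to0$. The normalised line $q=\Lambda/(\Lambda_0A)$ satisfies

$$q=\frac1\theta\,e^{\sigma^2/2\theta^2-\Delta/\theta}\;\Phi\!\left(\frac\Delta\sigma-\frac\sigma\theta\right),\qquad q+\theta q'=\frac{\varphi(\Delta/\sigma)}{\sigma},$$

where $\Phi$ is the standard normal distribution function. Take $\sigma=\sqrt{2/\pi}\,\theta$ and $\Delta=\sigma^2/\theta=2\theta/\pi$. Then $q=\varphi(\Delta/\sigma)/\sigma$, so $q'=0$. Differentiating the second relation gives

$$q''=-\frac{\varphi(0)\,e^{-1/\pi}}{\sigma\theta^2}.$$

The constant-field slope cannot exceed $S_0$, because convolution with a probability density cannot increase the maximum curvature. Equation (9), together with $\cos\beta\ge\sin\psi$ and $\delta E^2/\theta^2=2E_{\rm nom}/\theta$, now gives equation (12).

**Energy–duration inequality.** The axial position and velocity of an atom in cloud $j$ have differential entropy $H_j=\ln[2\pi e\,k_BT_j/(m\omega)]$. By Liouville's theorem, the preparation preserves $H_j$.

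The entropy power inequality [12] states that independent random vectors in $\mathbb R^n$ with densities obey

$$e^{2H(X+Y)/n}\ge e^{2H(X)/n}+e^{2H(Y)/n}.$$

Applied with $n=2$ to the relative coordinates when the forces end, it gives

$$e^{H(z,u)}\ge e^{H_p}+e^{H_t}=\frac{2\pi e\,\theta}{\mu\omega}.$$

Measuring time from that moment, a pair crosses at $t=-z/u$. The map $(z,u)\mapsto(t,\mu u^2/2)$ is one-to-one for $u>0$ and has Jacobian of magnitude $\mu$. Subtracting $E_{\rm res}(t)$ from the energy is a shear of unit Jacobian. Hence $e^{H(t,\chi)}\ge2\pi e\,\theta/\omega$.

Gaussians maximise entropy at fixed variance, so $e^{H(t,\chi)}\le2\pi e\,\sigma_t\sigma_\chi$. Combining the two inequalities proves equation (13). For the lock, the limiting Gaussian distribution has $\sigma_\chi\sigma_t=(\mu Uc/M)(sM/U)=\theta/\omega$.

**Collisions within a cloud.** Consider a cloud of $N$ atoms with radial rms width $s_\perp$ and elastic cross section $\sigma_0$. Its collision rate per atom at release is $(2/\pi)D\omega$, where $D=N\sigma_0/(4\pi s_\perp^2)$. The density then falls as $1/M(t)$, and the mean relative speed does not grow. To first order, an atom therefore undergoes at most $(2/\pi)D\,\mathrm{arsinh}(\omega t_0)$ collisions. For $N=10^5$, $s_\perp=9\ \mu$m and $\sigma_0=8\pi a_{\rm bg}^2$, we obtain $D=0.07$ and the value 0.15 quoted above.

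**Finite depletion.** During a short collision, each atom keeps its position $Z$ relative to its cloud centre and its velocity $Y$ relative to the local flow. The distribution of $Y$ is even and independent of $Z$. A pair meets at $x=(Z_t-Z_p)/(sM)$ with axial detuning $\mu U(Y_p-Y_t)-bx-\Delta$.

Suppose that $K$ is even and $\theta\ll w$. Reversing the signs of all $Y$, and of $b$ and $\Delta$, then leaves the initial state and every removal rate unchanged. The density profiles just after the collision are therefore the same for $(b,\Delta)$ and $(-b,-\Delta)$, to all orders in pair removal. The shifts recorded at that time with $\pm b$ cross at $\Delta=0$ for any atom numbers.

**Use of the instantaneous rate coefficient.** Let an incident wave $\Psi(t)$ drive the quasi-bound amplitude $\alpha$ according to

$$i\hbar\dot\alpha=(E_{\rm res}-i\Gamma/2)\,\alpha+g\Psi .$$

Solving for $\alpha$ and integrating $|\alpha|^2$ over time shows that the loss is proportional to

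$$\iint dt\,dt'\;\Psi(t+\tfrac{t'}2)\,\Psi^*(t-\tfrac{t'}2)\,\exp\!\left[-\frac{\Gamma|t'|}{2\hbar}+\frac i\hbar\int_{t-t'/2}^{t+t'/2}E_{\rm res}(t'')\,dt''\right].$$

The inner integral equals $E_{\rm res}(t)\,t'+\ddot E_{\rm res}\,t'^3/24+\dots$, from which the sweep rate has dropped out. The first term alone gives equation (1), averaged over the time–energy Wigner function of the incident wave. This function is the classical distribution when $\theta\gg\hbar\omega$. At $t'=2\hbar/\Gamma$, the second term adds a phase of about $2\hbar^2E_{\rm nom}/(t_0^2\Gamma^3)$, which is $10^{-4}$ in our example.
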